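\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ten}{\mathbf{10}}
\newcommand{\five}{\mathbf{5}}
\newcommand{\fb}{\overline{\mathbf{5}}}

\title{Masses for All Quarks in a Global\\ D-brane $SU(5)$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a compact $N=1$ orientifold in which D-brane instantons generate the perturbatively forbidden coupling $\ten\cdot\ten\cdot\five^H$ with rank three. It is a type I compactification on a free $\IZ_2$ quotient of the Schoen threefold, and all tadpoles cancel, including torsion charges. A Wilson line breaks $SU(5)$. After one bundle modulus is tuned, the massless fields charged under the Standard Model are exactly those of the MSSM. The down-quark and charged-lepton mass matrices have rank three at tree level. The up-quark matrix has rank three for generic RR axions, and we show that the remaining instantons cannot cancel its determinant. We also show that the operators $\ten\cdot\ten\cdot(\fb^H)^4$, proposed earlier as the origin of the up-quark masses, give no such masses when colour is unbroken.
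\end{abstract}

\tableofcontents

\section{Introduction}

In an orientifold, the Georgi--Glashow group arises from a stack of five D-branes with gauge group $U(5)_a$. The overall $U(1)_a$ becomes massive, but it remains a symmetry of perturbation theory. It forbids the coupling
\begin{equation}
\ten\cdot\ten\cdot\five^H ,
\label{top}
\end{equation}
which is needed for the masses of the up-type quarks \cite{BKLO}. Euclidean D-branes can violate such symmetries \cite{inst}. Blumenhagen, Cveti\v c, L\"ust, Richter and Weigand \cite{BCLRW} showed that a rigid $O(1)$ instanton with $5+1$ charged zero modes generates (\ref{top}). One instanton gives a matrix of rank one, so at least three are needed. They left open the construction of globally consistent examples.

Kokorelis \cite{Kok} proposed to use instead the operators
\begin{equation}
\ten\cdot\ten\cdot\fb^H\cdot\fb^H\cdot\fb^H\cdot\fb^H\cdot(\text{singlets}),
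\label{kok}
\end{equation}
generated perturbatively or by an instanton neutral under $U(1)_a$, and gave a local example of such an instanton. Compact type IIB GUTs with candidate instantons for (\ref{top}) appeared in \cite{BBGW}. Globally consistent type I GUTs with other instanton effects, four families and chiral exotics appeared in \cite{CW}. The closest results are the Gepner orientifolds of \cite{KLS,ALRS}, which cancel all tadpoles and contain an instanton with exactly the required zero modes. The model displayed in \cite{ALRS} has three Higgs pairs and four exotic pairs $\five+\fb$, and its instanton gives mass to one family. To our knowledge, no globally consistent D-brane $SU(5)$ model has been shown to give masses to all three up-type quarks. Counting zero modes would not settle this, because homologous instantons can cancel \cite{BW}.

In this work we construct such a model. We use the standard large-volume rules for type I vacua \cite{BHW,CW} and Witten's formula for the D1-instanton superpotential \cite{Wit}. Both are recalled where they are needed.

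\begin{theorem}
Let $Z$ be the Calabi--Yau threefold of section \ref{geom}, with generic complex structure. There is a type I compactification on $Z$ with the following properties.
\begin{enumerate}
\item[(i)] All tadpoles cancel, including torsion charges, and the perturbative conditions for $N=1$ supersymmetry hold at large volume.
\item[(ii)] A Wilson line breaks $SU(5)\subset U(5)_a$ to $SU(3)\times SU(2)\times U(1)_Y$. The massless chiral multiplets charged under this group are three families and one pair of Higgs doublets.
\item[(iii)] The tree-level down-quark and charged-lepton Yukawa matrices have rank three.
\item[(iv)] The up-quark Yukawa matrix vanishes in perturbation theory. With instantons included, it has rank three for generic values of the RR axions.
\end{enumerate}
\end{theorem}

Several ingredients come from $E_8\times E_8$ model building. Extension bundles on Schoen quotients were used in \cite{DOPW}, and a Higgs pair that is massless on a special locus in \cite{BD}. The many curve classes of the Schoen threefold were used to avoid instanton cancellations in \cite{BKOS,BLO}. In that theory (\ref{top}) is perturbative, and models with full-rank Yukawa matrices are known; see for example \cite{het}.

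Section 2 derives the selection rule that excludes (\ref{kok}). Section 3 constructs the model and proves (i)--(iii). Section 4 proves (iv). The appendices contain the geometric details.

\section{Perturbative quark masses in $SU(5)$ D-brane models}
\label{rule}

We apply the familiar perturbative conservation of baryon number on a colour stack. Let $n_3$ be the charge under ${\rm diag}(1,1,1,0,0)\in u(5)$. This generator is $\frac35$ of the identity plus an element of $su(5)$. An $SU(5)$-invariant operator of $U(1)_a$ charge $n_a$ therefore has $n_3=3n_a/5$.

An open string carries at most two $U(5)$ indices. A colour-singlet component of an open string field has either no colour index, or one upper and one lower colour index. In both cases $n_3=0$. The components $Q$ and $u^c$ of a $\ten$ have $n_3=1$ and $n_3=2$. Hence an operator that reduces to $Qu^c$ when colour-preserving vevs are inserted must have
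\begin{equation}
n_3=3,\qquad n_a=5 .
\end{equation}
This holds for any number of insertions, including adjoints. No order of perturbation theory can produce such an operator, and neither can an instanton neutral under $U(1)_a$.

The operators (\ref{kok}) have $n_a=0$. Contrary to the claim of \cite{Kok}, they give no up-quark mass. Explicitly, their index structure is $\ten^{ij}\,\ten^{kl}\,\fb_i\fb_j\fb_k\fb_l$, and vevs in the weak directions select only the component $e^c$ of each $\ten$. We must therefore use instantons charged under $U(1)_a$, as in \cite{BCLRW}.

\section{A global 4D $N=1$ type I $SU(5)$ model}

\subsection{The background}
\label{geom}

Let $t,x,y,u,v$ be affine coordinates on five copies of $\IP^1$, and let $\tau$ reverse the sign of all five. Take generic polynomials $\Phi_\pm(x,y)$ and $\Psi_\pm(u,v)$ of bidegree $(2,2)$ and $\tau$-parity $\pm$. They define two rational elliptic surfaces over the $t$-line,
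\begin{equation}
B:\ \Phi_++t\,\Phi_-=0,\qquad B':\ \Psi_-+t\,\Psi_+=0 .
\end{equation}
The fibre product $X=B\times_{\IP^1}B'$ is a smooth Schoen threefold \cite{Sch}. The fixed points of $\tau$ lie over $t=\infty$ on $B$ and over $t=0$ on $B'$. Thus $\tau$ acts freely on $X$, and we set $Z=X/\tau$. We write $\Theta$ for the flat line bundle of order two on $Z$.

The surface $B$ is $\IP^1\times\IP^1$ blown up at the eight base points $\pm(x_i,y_i)$, $i=1,\dots,4$. Let $e_i^\pm$ be the exceptional curves, $E_i=e_i^++e_i^-$, and let $h_1,h_2$ be the classes of $\cO(1,0),\cO(0,1)$. On $B'$ the corresponding data are $\pm(u_j,v_j)$, $\epsilon_j^\pm$, $G_j$ and $k_1,k_2$. The fibre class is
\[
F=2h_1+2h_2-\sum E_i=2k_1+2k_2-\sum G_j .
\]
The nonzero intersections of these invariant classes on the surfaces are $h_1h_2=k_1k_2=1$ and $E_i^2=G_j^2=-2$. We write $\deg A=A\cdot F$. Each of $h_i,k_i,E_i,G_j$ has degree two.

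Every divisor class on $X$ has the form $A+A'$, with $A$ from $B$ and $A'$ from $B'$. Three classes from the same surface have zero intersection, and
\begin{equation}
A_1A_2A'=(A_1\cdot A_2)\deg A',\qquad AA_1'A_2'=(A_1'\cdot A_2')\deg A .
\label{int}
\end{equation}
Moreover $c_2(X)=12\varphi+12\varphi'$, where $\varphi$ is the class of (fibre of $B$)$\times$(point) and $\varphi'$ is that of (point)$\times$(fibre of $B'$).

\subsection{Branes and tadpoles}

We start from sixteen D9-branes carrying the line bundles of table \ref{branes}, together with their orientifold images.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|r|r|r|r|r|}
\hline
 & $N$ & $A$ & $A'$ & $\deg A'$ & $A^2$ & $A'^2$ & $A\cdot J_1$ & $A'\cdot H$\\
\hline\hline
$L_a$ & 5 & $h_1-h_2$ & $\frac12k_1$ & $1$ & $-2$ & $0$ & $-3$ & $36$\\
$L_b$ & 1 & $-h_1+h_2$ & $\frac12k_1+k_2-F$ & $3$ & $-2$ & $-5$ & $3$ & $-48$\\
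$L_c$ & 1 & $-h_2+E_4$ & $\frac32k_1-k_2$ & $1$ & $-2$ & $-3$ & $-5$ & $72$\\
$L_1$ & 1 & $-2h_1+h_2+E_3$ & $\frac12k_1-k_2+G_1$ & $1$ & $-6$ & $-3$ & $-1$ & $12$\\
$L_2$ & 1 & $2h_2-E_3-E_4$ & $-\frac12k_1+G_1-F$ & $1$ & $-4$ & $-4$ & $12$ & $-144$\\
$L_3$ & 7 & $0$ & $\frac12k_1-k_2$ & $-1$ & $0$ & $-1$ & $0$ & $0$\\
\hline
\end{tabular}
\caption{D9-brane stacks, with multiplicity $N$ and $c_1=A+A'$. In every row $\deg A=0$. The last two columns are used in section \ref{susy}.}
\label{branes}
\end{table}

The coefficient of $k_1$ is half-odd on every brane. The gauge bundle thus has no vector structure, which in type I corresponds to a discrete NSNS $B$-field \cite{BBBLW}. All other coefficients are integers, and
\begin{equation}
\sum N\,c_1=2\,(h_1-h_2+4k_1-4k_2+G_1-F).
\end{equation}
So the sixteen coefficients of each generator form a vector of the ${\rm Spin}(32)/\IZ_2$ lattice. Every $\tau$-invariant line bundle descends to $Z$. Choosing a descent for each generator defines a ${\rm Spin}(32)/\IZ_2$ bundle on $Z$. The K-theory condition on the first Chern classes therefore holds, and all products $L_iL_j^{\pm1}$ are ordinary line bundles.

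We now modify this bundle in two ways. First, we replace $L_a^{\oplus5}$ by $L_a^{\oplus3}\oplus(L_a\Theta)^{\oplus2}$. This is the Wilson line ${\rm diag}(1,1,1,-1,-1)\in SU(5)$. Second, we recombine the branes $b$ and $c$ into an extension
\begin{equation}
0\to L_b\to U\to L_c\to0,\qquad 0\ne S\in H^1(Z,L_bL_c^{-1}).
\label{ext}
\end{equation}
The extension class $S$ will be chosen in section \ref{higgs}.

The D5 tadpole requires D5-branes in the class $c_2+\frac12\sum Nc_1^2$. On $X$ we have $c_1^2=A^2\varphi'+A'^2\varphi+2AA'$. By (\ref{int}), and because $\deg A=0$, the class $AA'$ depends only on $(\deg A')A$. The table gives
\[
\sum N(\deg A')A=0,\qquad \sum NA^2=-24,\qquad \sum NA'^2=-22 .
\]
Therefore
\begin{equation}
c_2(X)+\tfrac12\sum Nc_1^2=12\varphi+12\varphi'-12\varphi'-11\varphi=\varphi .
\label{tad}
\end{equation}
The smooth elliptic curve $\{t=u=v=0\}\subset X$ is $\tau$-invariant and has class $\varphi$. We wrap one D5-brane, with gauge group $USp(2)$, on its quotient $\Sigma\subset Z$. Appendix \ref{tors} shows that $H^4(Z,\IZ)\to H^4(X,\IZ)$ is injective. Hence (\ref{tad}) cancels the tadpole on $Z$ in integral cohomology.

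\subsection{The spectrum before recombination}
\label{spec}

The $\ten$'s are counted by $H^1(L_a^2)$. The $\five$'s are counted by $H^1(L_aL_i^{\pm1})$ and the $\fb$'s by $H^1(L_a^{-1}L_i^{\pm1})$, for $i\neq a$. The group $H^2$ counts conjugate fields. A line bundle gives no symmetric tensors, and there are no adjoints because $H^1(X,\cO)=0$.

We compute these groups on $X$ with the following lemma, proved in appendix \ref{coh}. For a class $A$ on $B$, let $\Delta(A)$ be the set of $t$ such that $A$ is trivial on the fibre $B_t$. Put $V=H^0(\IP^1\times\IP^1,\cO(1,1))=\langle1,u,v,uv\rangle$.

\begin{lemma}
Let $\deg A=0$ and $A^2=-2n-2<0$. Then $\Delta(A)$ has at most $n$ points.
\begin{enumerate}
\item[(a)] If $n=0$, then $A+A'$ has no cohomology on $X$ for any $A'$. The same holds with $B$ and $B'$ exchanged.
\item[(b)] If $\Delta(A)$ has $n$ points and $\deg A'>0$, the only cohomology of $A+A'$ is
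\[
H^1(X,A+A')=\bigoplus_{t\in\Delta(A)}H^0(B'_t,A').
\]
\item[(c)] The only cohomology of $k_1+k_2-F$ is $H^2=V$. Let $A$ be as in (b), and let $A'+A''=k_1+k_2-F$ with both degrees positive. Then the cup product $H^1(A+A')\otimes H^1(-A+A'')\to V$ is
\[
\psi\cup\chi=\sum_{t\in\Delta(A)}\kappa_t\,\psi_t\chi_t,\qquad\kappa_t\ne0 .
\]
\end{enumerate}
\end{lemma}

Part (a) removes seven sectors. Each has a component of degree zero and square $-2$ on one of the two surfaces:
\[
\begin{array}{llll}
L_a^{-1}L_c: & E_4-h_1, &\qquad L_aL_3^{\pm1}: & h_1-h_2,\\
L_aL_1: & E_3-h_1, &\qquad L_a^{-1}L_1: & G_1-k_2,\\
L_aL_2: & h_1+h_2-E_3-E_4, &\qquad L_a^{-1}L_2: & G_1-k_1-F .
\end{array}
\]
The remaining sectors involve
\[
\alpha=2h_1-2h_2,\qquad \gamma=h_1-2h_2+E_4,\qquad \alpha^2=-8,\qquad\gamma^2=-6 .
\]
Appendix \ref{coh} shows that $\Delta(\alpha)$ has three points, none equal to $0$, and that $\Delta(\gamma)=\{\pm t_0\}$ with $t_0\ne0,\infty$. The lemma then gives table \ref{matter}. Each of these bundles has cohomology in a single degree. By the index theorem on $Z$, each $\tau$-eigenspace has half the total dimension.

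\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|c|}
\hline
field & bundle & class & $h^1(X)$ & $h^1(Z)$\\
\hline\hline
$\ten$ & $L_a^2$ & $\alpha+k_1$ & 6 & 3\\
$\fb$ & $L_a^{-1}L_b$ & $-\alpha+(k_2-F)$ & 6 & 3\\
$\five^H$ & $L_aL_c$ & $\gamma+(2k_1-k_2)$ & 4 & 2\\
$\fb^H$ & $L_a^{-1}L_b^{-1}$ & $-(k_1+k_2-F)$ & 4 & 2\\
\hline
$S$ & $L_bL_c^{-1}$ & $-\gamma+(2k_2-k_1-F)$ & 4 & 2\\
\hline
\end{tabular}
\caption{All $SU(5)$-charged matter before recombination, and the singlets $S$.}
\label{matter}
\end{table}

Strings between the $U(5)$ stack and the D5-brane are counted by the cohomology of a degree-zero line bundle on $\Sigma$. Its square pulls back to $\alpha|_{B_0}$, which is nontrivial because $0\notin\Delta(\alpha)$. So this sector has no massless states.

\subsection{Supersymmetry}
\label{susy}

At leading order, supersymmetry requires each of $L_a,U,L_1,L_2,L_3$ to be stable of slope zero. Define
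\begin{align*}
J_1&=(F+2h_1-E_1)+3(h_1+h_2-E_1)+(2h_1+h_2-E_1-E_4)\\
&=9h_1+6h_2-6E_1-E_2-E_3-2E_4,\\
J_2&=2(F+G_1)+2k_1+11k_2 .
\end{align*}
Then $\deg J_1=10$, $J_1^2=24$, $\deg J_2=30$ and $J_2^2=156$.

Let $\sigma_i^\pm$ be the proper transform of the line $x=\pm x_i$. It is a section of $B$, of class $h_1-e_i^\pm$. The first bracket in $J_1$ equals $F+\sigma_1^++\sigma_1^-$. It is nef and vanishes only on $\sigma_1^\pm$. Each of the other two brackets is the sum of $\sigma_1^+$ and another section meeting it once, so it is nef too. Likewise $J_2$ is nef and vanishes only on $\epsilon_1^\pm$. By the Nakai criterion, $J_1$ and $J_2$ become ample when any positive multiple of $F$ is added. Hence
\begin{equation}
J=5sJ_1+4J_2+6(1-s)F,\qquad 0<s<1,
\label{J}
\end{equation}
is an invariant K\"ahler class on $X$.

Write $J=s(5J_1-6F)+H$ with $H=4J_2+6F$. We have $(5J_1-6F)^2=0$, and $H$ meets $k_1,k_2,G_1,F$ in $72,36,12,120$. For $\deg A=0$, eqn.~(\ref{int}) gives the slope
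\begin{equation}
\mu(A+A')=(A+A')J^2=100s\,(12\,A\cdot J_1+A'\cdot H).
\end{equation}
Table \ref{branes} now shows that $L_a,L_1,L_2,L_3$ have slope zero and that $\mu(L_c)=-\mu(L_b)=1200s$. In particular $U$ has slope zero.

It suffices to check the stability of $U$ on $X$. A line subsheaf of $L_b$ has negative slope. Any other line subsheaf of $U$ is a lift of $L_c(-D)$, where $D$ is an effective divisor whose defining section annihilates $S$. We need $DJ^2>1200s$. There are two cases.
\begin{itemize}
\item If $D\cdot\varphi\ge1$, then $DJ^2\ge D(4J_2)^2\ge2496$, because $J-4J_2$ is nef.
\item If $D\cdot\varphi=0$, then $D$ is pulled back from $B'$. By part (b) of the lemma, $S$ is a pair of sections on the irreducible curves $B'_{\pm t_0}$. They are exchanged by $\tau$, so both are nonzero. To annihilate them, $D$ must contain both fibres. Thus $DJ^2\ge2\mu(F)=24000s$.
\end{itemize}
So $U$ is stable for every $S\ne0$.

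The first Chern classes of $L_a,U,L_1,L_2,L_3$ are linearly independent, as one sees from the coefficients of $E_3,G_1,E_4,h_1,k_2$. By the hard Lefschetz theorem, their five slopes have independent gradients in the K\"ahler cone. The $\alpha'$ corrections to the slope equations \cite{BHW} become relatively small when $J$ is rescaled to large volume. The implicit function theorem then gives a nearby solution of the corrected equations, and $U$ remains stable there. This proves (i).

Linear independence also implies that the five overall $U(1)$'s are massive. Hypercharge lies in $SU(5)$, which is broken by a flat bundle, so it remains massless. The gauge group is
\[
SU(3)\times SU(2)\times U(1)_Y\times SU(7)\times USp(2).
\]

\subsection{Doublet-triplet splitting}
\label{higgs}

The extension does not affect the $\ten$'s. It leaves the matter $\fb$'s unchanged, because $L_a^{-1}L_c$ has no cohomology. In the Higgs sector it gives
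\begin{equation}
0\to H^1(X,L_aU)\to H^1(X,L_aL_c)\xrightarrow{\ S\,\cup\ }V\to H^2(X,L_aU)\to0 .
\label{les}
\end{equation}
One $\tau$-eigenspace of this sequence describes the doublets and the other describes the triplets. A class $h\in H^1(X,L_aL_c)$ of definite parity is determined by its component $h_{t_0}$. By part (c) of the lemma, $S\cup h$ is a fixed nonzero multiple of the even or the odd part of $S_{t_0}h_{t_0}\in V$, according to the parity of $h$.

To compute this product, write the equation of $B'_{t_0}$ as
\[
\Psi=\sum_{i,j=0}^2f_{ij}u^iv^j=\sum_j\Psi_j(u)v^j=\sum_i\Psi^i(v)u^i .
\]
Since $t_0$ depends only on $B$, the matrix $f$ is generic. On the curve $\Psi=0$, bases of sections are
\begin{equation}
\cO(2,-1):\ a_0=\Psi_0/v,\ \ a_1=-\Psi_2;\qquad
\cO(-1,2):\ b_0=-\Psi^0/u,\ \ b_1=\Psi^2 .
\label{bases}
\end{equation}
Let $g_{ij}$ be the minor of $f$ obtained by deleting row $2-i$ and column $2-j$. The matrix $g$ is again generic. The identity
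\[
\Psi_j\Psi^i-f_{ij}\Psi=\sum_{k\ne i,\ l\ne j}(f_{kj}f_{il}-f_{ij}f_{kl})\,u^kv^l ,
\]
used for $i,j\in\{0,2\}$, gives $b_ia_j=\sum_{m,n=0}^1g_{i+m,\,j+n}u^mv^n$ on the curve. Put $S_{t_0}=s_0b_0+s_1b_1$ and $\ell_{mn}=s_0g_{mn}+s_1g_{m+1,n}$. The two Higgs mass matrices are
\begin{equation}
M_+=\begin{pmatrix}\ell_{00}&\ell_{01}\\ \ell_{11}&\ell_{12}\end{pmatrix},\qquad
M_-=\begin{pmatrix}\ell_{01}&\ell_{02}\\ \ell_{10}&\ell_{11}\end{pmatrix}.
\end{equation}
Their rows correspond to the monomials $(1,uv)$ and $(v,u)$ respectively.

For generic $g$, the quadratics $\det M_\pm$ have four distinct roots $[s_0:s_1]$ in total. Indeed, this is an open condition. It holds when the middle column of $g$ vanishes and the other entries are generic, since the determinants are then $\ell_{00}\ell_{12}$ and $-\ell_{02}\ell_{10}$. Also, for generic $g$ no row of $M_\pm$ vanishes at any $S\neq0$, because that would require a $2\times2$ minor of $g$ to vanish.

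We choose $S$ at one of the two roots $S^{(1)},S^{(2)}$ of the doublet determinant. The triplet matrix is then invertible. The doublet matrix has rank one, since the root is simple. Exactly one pair $H_u,H_d$ remains massless, which proves (ii). We record two further facts.
\begin{itemize}
\item[(H1)] $H_u$ spans the kernel of the doublet matrix. The kernels at $S^{(1)}$ and $S^{(2)}$ are different, since otherwise the determinant would vanish for all $S$.
\item[(H2)] $H_d$ is a linear form $\eta$ on $V$, supported on $\langle1,uv\rangle$ or on $\langle v,u\rangle$, that annihilates the image. Both of its components are nonzero, since no row vanishes. So $\eta$ is a non-degenerate pairing of $\langle1,u\rangle$ with $\langle1,v\rangle$.
\end{itemize}

\subsection{Down-quark and charged-lepton masses}

By the lemma, a $\ten$ on $X$ is a triple $\psi_t\in\langle1,u\rangle$ and a matter $\fb$ is a triple $\chi_t\in\langle1,v\rangle$, with $t\in\Delta(\alpha)$. Their tree-level coupling to $H_d$ is
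\begin{equation}
\eta(\psi\cup\chi)=\sum_{t\in\Delta(\alpha)}\kappa_t\,\eta(\psi_t\chi_t).
\end{equation}
By (H2), this is a non-degenerate pairing of two six-dimensional spaces. It has definite $\tau$-parity, so it splits into two non-degenerate $3\times3$ blocks. These are the couplings $Qd^cH_d$ and $e^cLH_d$. This proves (iii), at both roots.

\section{Instantons and the missing $SU(5)$ masses}

\subsection{Four rigid $O(1)$ instantons}

Consider the curves $\sigma_i^\pm\times_{\IP^1}\epsilon_1^+\subset X$ for $i=1,2$. They lie at
\[
x=\pm x_i,\qquad (u,v)=p\equiv(u_1,v_1),
\]
and are parametrized by $y$. Each is a smooth rational curve with normal bundle $\cO(-1)^{\oplus2}$. Their $\tau$-images lie at $(u,v)=-p$, so they project to four disjoint embedded curves $C_i^\pm\subset Z$. None of them meets the D5-brane, which lies at $u=v=0$.

On these curves $h_2$ and $F$ have degree $1$, and $G_1$ has degree $-1$. The classes $h_1,E_3,E_4,k_1,k_2$ have degree $0$. In particular the gauge bundle has vector structure there, and a single D1-brane is an $O(1)$ instanton. From table \ref{branes},
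\begin{equation}
\deg\,(L_a,L_b,L_c,L_1,L_2,L_3)\big|_{C_i^\pm}=(-1,0,-1,0,0,0).
\end{equation}
The extension (\ref{ext}) splits on each curve, since $H^1(\IP^1,\cO(1))=0$. The rank 32 gauge bundle $\mathcal V$ therefore restricts to $\cO(-1)^{\oplus6}\oplus\cO(1)^{\oplus6}\oplus\cO^{\oplus20}$.

The superpotential of a D1-instanton on such a curve is \cite{Wit}
\begin{equation}
W_C=q_C\,\frac{{\rm Pfaff}\,\bar\partial_{\mathcal V(-1)}}{(\det\bar\partial_{\cO(-1)})^2\,(\det'\bar\partial_{\cO})^2},
\end{equation}
where $q_C$ is the exponential of minus the classical action, including the RR axion. A D5-brane disjoint from $C$ adds no zero modes \cite{CW}. There are thus exactly six charged zero modes, five from $L_a$ and one from $L_c$. This is the pattern required in \cite{BCLRW}.

Now turn on the matter fields. To first order they pair the zero modes through their restrictions to $H^1(C,\cO(-2))\cong\mathbb C$. The leading term of $W_C$ is the Pfaffian of this $6\times6$ matrix:
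\begin{equation}
W_{C_i^\pm}=c_i^\pm\,q_i\;\varepsilon_{jklmn}\,\ten^{jk}\,\ten^{lm}\,(\five^H)^n\Big|_{C_i^\pm}+\dots
\label{WC}
\end{equation}
The curves $C_i^+$ and $C_i^-$ are homologous in $Z$, so they share the factor $q_i$. The coefficients $c_i^\pm$ are determinants over the non-zero modes and do not vanish.

The $c_i^\pm$ are also independent of $S$. They are holomorphic in $S$, including at $S=0$, and both components of $S$ have charge one under $U(1)_b$. All the other factors in (\ref{WC}) are neutral under $U(1)_b$. We need no further information about these coefficients.

\subsection{The up-quark mass matrix}

By appendix \ref{coh}, $H^1(X,L_a^2)=H^1(B,\alpha)\otimes\langle1,u\rangle$. Moreover
\[
H^1(B,\alpha)=H^0(\IP^1_x,\cO(2))\otimes H^1(\IP^1_y,\cO(-2)).
\]
So a $\ten$ is a polynomial of bidegree $(2,1)$ in $(x,u)$, and its restriction to $C_i^\pm$ is its value at $(\pm x_i,u_1)$. The two eigenspaces are $\langle1,xu,x^2\rangle$ and $\langle u,x,x^2u\rangle$. One contains the fields $Q$ and the other the fields $u^c$. Since $u_1\ne0,\infty$, each has a basis that becomes $(1,x,x^2)$ at $u=u_1$.

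For the Higgs field, we first restrict to the surface $B\times_{\IP^1}\epsilon_1^+\cong B$. Adding the exceptional divisor $E_4$ to a pulled-back class does not change its cohomology, so
\[
H^1(B,\gamma)=H^0(\IP^1_x,\cO(1))\otimes H^1(\IP^1_y,\cO(-2)).
\]
A class $h\in H^1(X,L_aL_c)$ thus gives a polynomial $\hat h(x)$ of degree at most one. Its restriction to $C_i^\pm$ is $\hat h(\pm x_i)$.

The map $h\mapsto\hat h$ is injective on each eigenspace. In the description of the lemma it records $h_{t_0}(p)$ and $h_{-t_0}(p)$. For definite parity these determine $h_{t_0}(p)$ and $h_{t_0}(-p)$. If both vanished for some $h\neq0$, the class $2k_1-k_2-G_1$ would be trivial on $B'_{t_0}$. This class has degree zero and square $-6$, so it is trivial on at most two fibres. A generic rescaling of $\Psi_+$ moves them away from $t_0$.

Let $\hat h$ now be the polynomial of the light field $H_u$. Up to an overall constant, the four instantons give
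\begin{equation}
(Y_u)_{mn}=\sum_{i=1,2}\ \sum_\pm\ c_i^\pm\,q_i\,\hat h(\pm x_i)\,(\pm x_i)^{m+n},\qquad m,n=0,1,2 .
\label{Yu}
\end{equation}
The Cauchy--Binet formula writes the determinant as a sum over triples of curves, each weighted by a squared Vandermonde determinant. The result is
\begin{equation}
\det Y_u=4(x_1^2-x_2^2)^2\left[x_1^2\,\Pi_1\Lambda_2\;q_1^2q_2+x_2^2\,\Pi_2\Lambda_1\;q_1q_2^2\right],
\label{det}
\end{equation}
where
\[
\Pi_i=c_i^+c_i^-\,\hat h(x_i)\hat h(-x_i),\qquad
\Lambda_i=c_i^+\hat h(x_i)+c_i^-\hat h(-x_i).
\]

The four numbers $\pm x_1,\pm x_2$ are distinct, so $\hat h$ vanishes on at most one of them. If it vanishes at $x_i$ or $-x_i$, then $\Lambda_i\ne0$ and $\Pi_j\ne0$ for $j\ne i$. One coefficient in (\ref{det}) is then nonzero. If $\hat h$ vanishes at none of them, then $\Pi_1\Pi_2\ne0$. So both coefficients can vanish only if $\Lambda_1=\Lambda_2=0$.

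Now $\Lambda_1$ is a nonzero linear form in $\hat h$, and it does not depend on $S$. By (H1), the roots $S^{(1)}$ and $S^{(2)}$ give linearly independent polynomials $\hat h$. Hence $\Lambda_1$ is nonzero at one of them at least. We choose $S$ at that root. Then (\ref{det}) is a nonzero polynomial in $q_1,q_2$.

\subsection{Absence of cancellations}

It remains to show that other instantons do not change the two coefficients in (\ref{det}). Suppose that an effective curve on $Z$ has class $2[C_1]+[C_2]$ or $[C_1]+2[C_2]$, and pull it back to $X$.

The nef classes $h_1,k_1,k_2$ vanish on it, so $x,u,v$ are constant on every component. The coordinate $t$ cannot also be constant, since the fibres of $B$ are irreducible. Hence $(u,v)$ is a base point. The component is therefore the fibre product of some $\epsilon_j^\pm$ with a component of a fibre of $x:B\to\IP^1$. The latter has class $h_1$, $e_i^\pm$ or $\sigma_i^\pm$.

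On these three types $F-h_2$ has degree $1$, $1$ and $0$. Its total degree is zero, so only the $\sigma_i^\pm$ occur. The total degree of $F+G_1$ is also zero, which forces $j=1$. The degrees of the $E_i$ then show that the original curve consists of exactly three of the $C_i^\pm$, counted with multiplicity.

By section \ref{rule}, $Y_u$ has no term without instantons. Each of the three factors in a term of $\det Y_u$ of order $q_1^2q_2$ or $q_1q_2^2$ must therefore come from a single $C_i^\pm$. Other curves, multiple covers and multi-instantons do not contribute at these orders. Euclidean D5-branes depend on a further axion and do not contribute either.

The classes $[C_1]$ and $[C_2]$ are independent, as their degrees on $E_1,E_2$ show. The two terms of (\ref{det}) are thus distinct Fourier modes of the full holomorphic determinant, viewed as a function of the RR axions. At least one of them is nonzero, and the slope conditions do not constrain the axions. So $\det Y_u\ne0$ for generic axion values. This proves (iv) and completes the proof of the theorem.

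\subsection{The instanton suppression and open questions}

Along the family (\ref{J}) we have $J\cdot C_1^\pm=6(1-s)$. At $s=1$ the class $J$ vanishes on $C_1^\pm$ and on no other curve of $Z$. The leading-order supersymmetry conditions thus allow these two instantons to be arbitrarily small compared with the whole manifold. This is the regime needed for a heavy top quark. A quantitative treatment would require the $\alpha'$ corrections near that boundary and the matter K\"ahler metric, and we have computed neither.

Our results concern ranks, and we do not claim to reproduce the observed masses. The light Higgs pair requires one tuning. We have not addressed moduli stabilization, neutrino masses or the proton lifetime, which is a known difficulty for D-brane GUTs \cite{KLS,ALRS}.

\appendix

\section{Line bundles on the Schoen threefold}
\label{coh}

\paragraph{Genericity.}
Reducible curves have codimension two among curves of bidegree $(2,2)$. The members of our pencil with $t\ne0,\infty$ form one orbit of a $\mathbb C^*$ action, and generic $\Phi_\pm$ define smooth curves. So all fibres of $B$ are reduced and irreducible, and those over $0$ and $\infty$ are smooth. The eight base points are distinct by Bertini's theorem. No two have the same $x$-coordinate, since some member of the pencil would then contain the line through them. In particular $x_i\ne0,\infty$. The same statements hold for $B'$. Rescaling $\Psi_+$ separates the singular fibres of the two surfaces, so $X$ is smooth.

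\paragraph{Proof of the lemma.}
Let $\beta,\beta'$ be the projections of $B,B'$ to $\IP^1$. A class that is trivial on the generic fibre is a multiple of $F$ and has square zero. Hence $A$ is nontrivial on the generic fibre. It follows that $\beta_*A=0$ and that $R^1\beta_*A$ is a torsion sheaf with support $\Delta(A)$. Since $K_B=-F$, Riemann--Roch gives its length as $-\chi(A)=n$.

The derived direct image of $A+A'$ on $\IP^1$ is the derived tensor product of $R\beta_*A$ and $R\beta'_*A'$. For $n=0$ the first factor vanishes, which proves (a). For $\deg A'>0$ the second factor is a vector bundle $\cE'$ with fibres $H^0(B'_t,A')$, which proves (b).

The bundles $\cO(-1,-2)$, $\cO(-2,-1)$ and $\cO(-1,-1)$ on $\IP^1\times\IP^1$ have no cohomology. Therefore the direct images of $k_1$, $k_2$ and $k_1+k_2$ are trivial bundles, with fibres $\langle1,u\rangle$, $\langle1,v\rangle$ and $V$. Since $R^1\beta_*\cO=\cO(-1)$, the class $k_1+k_2-F$ on $X$ has direct images $V\otimes\cO(-1)$ in degree zero and $V\otimes\cO(-2)$ in degree one. Its only cohomology is $H^2=V$.

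For the cup product, push forward from $X$ to $B$. The two bundles become $A\otimes\beta^*\cE'$ and $A^{-1}\otimes\beta^*\cE''$. Multiplication of sections, followed by any $\eta\in V^*$, is a map $\cE'\otimes\cE''\to\cO(-1)$. Since $\beta^*\cO(-1)=K_B$, the form $\eta(\psi\cup\chi)$ is the Serre pairing on $B$, composed with the induced map $\cE''\to\cE'^*(-1)$.

The Serre pairing is perfect and functorial in $\cE'$. In particular, multiplication by linear forms on $\IP^1$ is self-adjoint, so classes supported at different points of $\Delta(A)$ are orthogonal. At each point, functoriality makes the pairing a multiple $\kappa_t$ of the natural pairing of fibres. It is perfect, so $\kappa_t\neq0$. This proves (c). \hfill$\square$

\paragraph{The set $\Delta(\alpha)$.}
The bundle $\cO(2,-2)$ is trivial on $B_t$ exactly when the Koszul map $H^1(\cO(0,-4))\to H^1(\cO(2,-2))$ is singular. This map is the $3\times3$ coefficient matrix of $\Phi_++t\Phi_-$. Its determinant is $d_0+d_2t^2$, with $d_0d_2\ne0$ generically, and it is also singular at $t=\infty$. So $\Delta(\alpha)$ consists of three nonzero points.

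\paragraph{The set $\Delta(\gamma)$.}
The class $-\gamma$ is trivial on $B_t$ exactly when a nonzero section of $\cO(-1,2)$ vanishes at both points $\pm(x_4,y_4)$. Write $\Phi_++t\Phi_-=\sum_i\Phi^i(y)x^i$. Using the basis analogous to (\ref{bases}), the condition is
\[
\Phi^0(y_4)\Phi^2(-y_4)+\Phi^0(-y_4)\Phi^2(y_4)=0 .
\]
For $i=0,2$ we have $\Phi^i(\pm y_4)=\xi_i\pm t\zeta_i$, and all four constants are generically nonzero. The condition becomes $\xi_0\xi_2=t^2\zeta_0\zeta_2$. It has two solutions $\pm t_0\ne0,\infty$, and by the lemma there are no others.

\section{Torsion charges}
\label{tors}

We show that $H^4(Z,\IZ)$ is torsion-free. The pullback to $X$ is then injective, because its kernel is killed by two.

Since $h^{2,0}(Z)=0$, Poincar\'e duality gives ${\rm Tors}\,H^4(Z,\IZ)\cong{\rm Tors}\,H^3(Z,\IZ)\cong{\rm Br}(Z)$. The integral cohomology of $X$ is torsion-free (see e.g.\ \cite{BKOS}), so ${\rm Br}(X)=0$. We use \cite[Proposition 4.1]{Bea}: for an \'etale cyclic cover $X\to Z$ of smooth projective varieties with generator $\tau$,
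\[
\ker\big({\rm Br}(Z)\to{\rm Br}(X)\big)\cong\ker({\rm Nm})/(1-\tau^*){\rm Pic}(X),
\]
where ${\rm Nm}:{\rm Pic}(X)\to{\rm Pic}(Z)$ is the norm. The right-hand side is the kernel of the map induced by ${\rm Nm}$ on $H^1(\IZ_2,{\rm Pic}\,X)$.

The middle term of the exact sequence
\[
0\to\IZ\xrightarrow{(F,-F)}{\rm Pic}\,B\oplus{\rm Pic}\,B'\to{\rm Pic}\,X\to0
\]
has a basis permuted by $\tau$, so its $H^1$ vanishes. Hence $H^1(\IZ_2,{\rm Pic}\,X)$ embeds in $H^2(\IZ_2,\IZ)=\IZ_2$. It is enough to find one anti-invariant class with nontrivial norm.

Take $D=h_1+h_2-\sum e_i^+$ and $D'=k_1+k_2-\sum\epsilon_j^+$. Then $D+\tau D=D'+\tau D'=F$, so $D-D'$ is anti-invariant. The norm of $D$ is the descent of $\cO(D)\otimes\tau^*\cO(D)$, with $\tau$ exchanging the factors. This action is trivial over the fixed points of $B$, which lie at $t=\infty$. The equivariant bundle is therefore $\cO(F_0)$ with its natural action, where $F_0=\{t=0\}$. The fixed points of $B'$ lie at $t=0$, so $D'$ gives $\cO(F_\infty)$.

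Finally, $F_0-F_\infty$ is the divisor of the odd function $t$. Hence ${\rm Nm}(D-D')=\Theta\ne\cO$, and ${\rm Br}(Z)=0$.

\end{document}
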